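# On the Last Open Prefixes of Krom Sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *classical decision problem* asks which syntactic classes of first-order sentences have a decidable satisfiability problem. For *Krom sentences*, whose matrix is a conjunction of binary clauses, almost all quantifier prefixes were classified between 1964 and 1982.

Two cases were left. In 1973, Aanderaa and Lewis isolated $\forall\exists\forall\exists^*$ as the only open class without equality. With equality, Aanderaa, Börger, and Gurevich settled everything except the Gödel–Kalmár–Schütte prefixes.

In this paper, we close both cases by studying *overlaps*, which describe when differently quantified atoms must refer to the same tuple. Without equality, overlaps are rigid enough to let us eliminate the trailing existential quantifiers, and the class $\forall\exists\forall\exists^*$ is *decidable*. With equality, a sentence can force additional overlaps, and already $\forall\forall\exists$ is *undecidable*. This completes both prefix classifications.

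## I. Introduction

Once Church and Turing had shown that no algorithm solves Hilbert's *Entscheidungsproblem*, the question became which classes of sentences admit one. A traditional criterion is the *quantifier prefix*, and for unrestricted matrices the answer is fully known [1]. A second criterion limits the propositional shape of the matrix. A prenex relational sentence is *Krom* if its matrix is a conjunction of clauses with at most two literals [2]. Satisfiability of such sentences is undecidable [3], but the dividing line among prefixes differs from the classical one.

Maslov proved that the Krom class $\exists^*\forall^*\exists^*$ is decidable [4], and Aanderaa that $\exists\forall\exists\forall$ and $\forall\exists\exists\forall$ are not [5]. Aanderaa and Lewis added the undecidability of $\forall\exists\forall\forall$ and $\forall\forall\exists\forall$ and the decidability of $\forall\exists\forall$ [6]. They pointed out that only $\forall\exists\forall\exists^*$ remained. This class cannot be decided by bounding the size of models, since $\forall\exists\forall$ already contains infinity axioms.

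For Krom sentences with equality, Aanderaa, Börger, and Gurevich solved the prefix problem except for the Gödel–Kalmár–Schütte case $\exists^*\forall^2\exists^*$ [7]. Goldfarb then proved that $\forall\forall\exists$ with equality is undecidable for unrestricted matrices [8], while a subclass of it is decidable [9]. Transitivity of equality can be used to break long clauses, but this costs new existential variables and says nothing about the short prefixes. Later work has concentrated on other fragments, such as the separated ones [10] and Maslov's class K [11], [12]. To the best of our knowledge, neither Krom classification has been completed.

Our terminology for overlaps follows the analysis of *binding forms* by Mogavero and Perelli [13]. They show that the Skolem maps of several quantified atoms are forced to meet on a tuple exactly when the atoms *overlap*. This means that there is no *conflict* between existential variables and no *cycle* of functional dependences. Satisfiability then becomes a Boolean question about overlapping atoms. The two obstructions are the clash and the occurs check of unification [14], a connection developed in [15]. In the one-binding fragment, each overlap can be checked separately. In a Krom sentence, clauses join overlaps into chains of unbounded length, and the task is to control these chains.

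In this paper, we do so for the prefix $\forall\exists\forall\exists^*$. Conflicts and cycles leave only one way for a trailing witness to overlap with another instance of the matrix. We summarize the chains through such witnesses by rules that do not mention them, prove that this process terminates, and obtain decidability. The summaries lead to two-counter systems with arbitrary shift-closed Presburger guards. We show that their reachability relations are Presburger, extending the results of Hopcroft and Pansiot [16] and Leroux and Sutre [17] with the help of a lemma of Finkel, Leroux, and Sutre [18]. We then use overlaps in the opposite direction. With equality, a binary clause can force two atoms to overlap, which simulates a ternary clause. Together with an adaptation of Goldfarb's counting argument, this makes the Krom class $\forall\forall\exists$ with equality undecidable.

## II. Preliminaries

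Sentences contain no constants or function symbols and, until Section V, no equality. Satisfiability refers to arbitrary structures. A *Presburger* set is one definable in $(\mathbb Z,+,<)$. We use the decidability of this theory, the effective semilinearity of its definable sets [19], Parikh's theorem [20], and Dickson's lemma.

### A. Binary Clauses

The *implication graph* of a set of propositional binary clauses has the edges $\bar\ell\to\ell'$ and $\bar\ell'\to\ell$ for each clause $\ell\vee\ell'$. By Krom's criterion [2] and compactness, the set is unsatisfiable iff some literal and its negation are reachable from each other.

**Lemma II.1 (Extension).** *Split the variables into old and new ones. Let $\nu$ satisfy the clauses over old variables, and $\mu$ those over new variables. Suppose that no path leads from a $\nu$-true literal to a $\nu$-false one through a non-empty sequence of new literals. Then $\nu$ extends to a model of all the clauses.*

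*Proof.* Let $F$ consist of the $\nu$-true literals and of the new literals reachable from them through new literals. By hypothesis, $F$ is closed under implication. If a new literal and its negation were both in $F$, the path to the first, followed by the contrapositive of the path to the second, would be a forbidden path. So we can make $F$ true and use $\mu$ on the remaining variables.

Consider a clause $\ell\vee\ell'$. If $F$ decides one of its literals, say $\ell$, then either $\ell\in F$, or $\bar\ell\in F$ and hence $\ell'\in F$. Otherwise, $\mu$ satisfies the clause. ∎

### B. Ray Structures

A *ray structure* is a set $X\times\mathbb N$. We write its points as $t=s+a$, where $s\in X$ is the *root* and $|t|=a$ the *height*. The points with a common root form a *ray*. A *ray map* is a function $h$ between ray structures with $h(t+1)=h(t)+1$.

A subset of $\mathbb N^2$ is *diagonal* if it is closed under adding $(1,1)$. It is *upward closed* if it is closed under adding $(1,0)$ and $(0,1)$.

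**Definition II.1 (Links).** For a diagonal Presburger set $D$, the *tight link* $\langle D\rangle$ relates $t$ to $t'$ iff they lie on the same ray and $(|t|,|t'|)\in D$. For an upward closed Presburger set $J$, the *loose link* $[J]$ relates $t$ to $t'$ iff $(|t|,|t'|)\in J$, whatever their rays.

**Definition II.2 (Flat Relations).** The following relations on points and pairs of points are *flat*:

1. the *moves* $(t_1,t_2)\mapsto(t_1+\delta,t_2+\varepsilon)$ with $\delta,\varepsilon\in\{-1,0,1\}$, defined when both heights remain non-negative, and the *swap* $(t_1,t_2)\mapsto(t_2,t_1)$;
2. the *projections* $(t_1,t_2)\mapsto t_i$ and their converses;
3. the links;
4. the tight and loose *tests*, i.e., the identity restricted to the pairs that belong to a tight or loose link.

The converse of a flat relation is flat, and ray maps preserve flat relations.

A *state* is a unary or binary predicate symbol, possibly negated. A *configuration* is a ground literal $p(u)$, where $p$ is a state. A *rule* $p\xrightarrow{\rho}q$ stands for all clauses $p(u)\to q(v)$ with $(u,v)\in\rho$. A *flat system* is a finite set of rules whose relations are flat. It can be interpreted over any ray structure, and its models pull back along ray maps.

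## III. Model-Theoretic Analysis

Fix a Krom sentence $\varphi=\forall x\exists x^+\forall y\exists z_1\cdots\exists z_n\,\psi$. We choose the Skolem functions that meet as rarely as possible, namely the free ones. Let $H$ be the Herbrand universe generated from a constant $c$ by a unary function for $x^+$, written $t+1$, and binary functions $g_i$ for the $z_i$. It is a ray structure whose roots are $c$ and the terms $g_i(u)$.

We call $u\in H^2$ a *cell*, and write $\alpha[u]$ for the ground instance of a Skolemized atom $\alpha$ at $(x,y)=u$. By Herbrand's theorem, $\varphi$ is satisfiable iff the instances of $\psi$ at all cells are jointly satisfiable.

### A. Overlapping Atoms

Different cells interact only through the atoms they share.

**Definition III.1 (Overlap).** The *overlap* of two atoms $\alpha,\beta$ of $\psi$ is $E_{\alpha\beta}=\{(u,v):\alpha[u]=\beta[v]\}$.

For example, consider $R(z_1,y)$, $R(x,z_1)$, and $R(y,x^+)$. The first two have empty overlap, because each witness would depend on the other. The last two have empty overlap, because $z_1$ and $x^+$ are in conflict. The overlap of the first with the third sends $u=(t_1,t_2)$ to $(t_2-1,g_1(u))$.

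In general, a *push* is a map
$$u=(t_1,t_2)\mapsto(g_i(u),w),$$
where $w$ is a fixed one of the expressions $t_1$, $t_2$, $g_j(u)$.

**Theorem III.1 (Overlap Characterization).** *Every overlap is either empty or a composition of flat relations and at most one push or converse push. This description is computable.*

*Proof.* Assume that $\alpha$ and $\beta$ have the same predicate. Then $E_{\alpha\beta}$ is defined by equations whose left sides are among $x$, $x+1$, $y$, $g_i(x,y)$, and whose right sides are among the corresponding terms in $x',y'$. Call the $g_i$-terms *deep* and the others *shallow*. An equation between shifts of the variables of a single cell is trivial, unsatisfiable, or a tight test.

A conflict between two different function symbols makes the overlap empty. So assume that each deep term is equated with a variable or with a deep term of the same index. There are four cases.

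1. *Some equation is $g_i(x,y)=g_i(x',y')$.* The cells coincide. Any equation between a deep term and a variable is then unsatisfiable, and the shallow equations concern a single cell.

2. *Case 1 fails, and deep terms occur on both sides.* Each cell has a component that properly contains both components of the other. This cycle makes the overlap empty.

3. *Deep terms occur on one side only.* Up to converse and swap, one equation is $g_i(x,y)=x'$. A primed variable equated with a deep term cannot satisfy any different equation, because $g_1(x,y),\dots,g_n(x,y)$ are distinct roots, none of which is the root of $x$ or $y$. If $y'$ is equated with some $g_j(x,y)$, we have a push. If $y'$ occurs in no equation, we have a push, a projection, and a converse projection. Otherwise, one shallow equation determines $y'$ as a shift of $x$ or $y$, and turns the others into equations on $(x,y)$. We then have tests, a push, and a move.

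4. *No deep term occurs.* If two equations together involve all four variables, they define a move, possibly with a swap, and turn the others into tests. Otherwise, all equations share a variable, which up to converse is unprimed. We project to it, follow the tight link given by one equation, apply a converse projection, and impose the other equations as tests on $(x',y')$. If there is no equation, we use the loose link $[\mathbb N^2]$ instead. ∎

**Corollary III.1 (Normal Form).** *One can compute a flat system $\Sigma_0$ and a finite set $\Pi$ of rules whose relations are pushes, such that $\varphi$ is satisfiable iff $\Sigma_0\cup\Pi$ has a model over $H$.*

*Proof.* Introduce a binary predicate $A_\alpha$ for each atom $\alpha$, with $A_\alpha(u)$ standing for $\alpha[u]$. The clauses of $\psi$ become rules along the identity move. The rules $A_\alpha\xrightarrow{E_{\alpha\beta}}A_\beta$ say that equal ground atoms have equal truth values.

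A rule from $p$ to $q$ along $\rho$ followed by $\rho'$ can be replaced by $p\xrightarrow{\rho}r$ and $r\xrightarrow{\rho'}q$, where the fresh predicate $r$ stands for the image of $p$. Finally, a rule along a converse push is equivalent to its contrapositive, which is a rule along a push. ∎

### B. Excursions

Only the cell $u$ can push to the roots $g_i(u)$. A chain of implications that visits their rays therefore has a simple effect on the older points. If it enters by a push and leaves by a converse push, it returns to the same cell and acts as a test. In every other case, it connects two single points. We now turn these effects into flat rules.

Write a rule $e\in\Pi$ as $p_e(u)\to q_e(g_i(u),w)$. Its *port* $\mathrm{pt}_e(u)$ is $t_2$ if $w=t_2$, and $t_1$ otherwise. We add to $\Sigma_0$ a fresh unary predicate $m_e$ and the *port rule* $p_e(u)\to m_e(\mathrm{pt}_e(u))$. A model over $H$ is *canonical* if each $m_e$ is exactly $\{\mathrm{pt}_e(u):p_e(u)\}$. Corollary III.1 remains true, and if $\varphi$ is satisfiable, the model can be chosen canonical.

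Let $\Sigma\supseteq\Sigma_0$ be a flat system with the same predicates. Consider its implication graph over the ray structure $Y$ with roots $o,o',r_1,\dots,r_n$. Points on the rays of $o$ and $o'$ are *old*. A configuration is *inner* if at least one of its points is not old.

For $e$ as above and an old point $t$, let $\mathrm{en}_e(t)$ be $q_e(r_i,r_j)$ if $w=g_j(u)$, and $q_e(r_i,t)$ otherwise. Add new vertices $\mathrm{in}_e(t)$ and $\mathrm{out}_e(t)$, with the edges
$$\mathrm{in}_e(t)\to\mathrm{en}_e(t),\qquad \overline{\mathrm{en}_e(t)}\to\mathrm{out}_e(t).$$
A *source* is a unary state or a symbol $\mathrm{in}_e$. A *target* is a unary state or a symbol $\mathrm{out}_e$.

**Definition III.2 (Excursion).** Let $\sigma$ be a source, $\tau$ a target, and $t,t'$ old points. An *excursion* $\sigma(t)\leadsto\tau(t')$ is a path from $\sigma(t)$ to $\tau(t')$ through a non-empty sequence of inner configurations. We set
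$$D_{\sigma\tau}=\{(a,b):\sigma(o+a)\leadsto\tau(o+b)\},$$
$$J_{\sigma\tau}=\{(a,b):\sigma(o+a)\leadsto\tau(o'+b)\}.$$

Ray maps that fix the $r_i$ and keep old points old preserve excursions. Hence $D_{\sigma\tau}$ is diagonal, $J_{\sigma\tau}$ is upward closed, and $J_{\sigma\tau}\subseteq D_{\sigma\tau}$. Both sets are also effectively Presburger. This follows by applying the next theorem to the inner part of an excursion. Its proof, which uses nothing from this section, is given in Section IV-B.

**Theorem III.2 (Flat Reachability).** *Let $\Sigma$ be a flat system, $X$ a finite set, and $K\subseteq X\cup X^2$. Restrict the implication graph over $X\times\mathbb N$ to the configurations whose tuple of roots lies in $K$. For given states and roots at the two ends, reachability is an effectively Presburger relation on heights.*

**Definition III.3 (Summary).** Let $R_{\sigma\tau}=\langle D_{\sigma\tau}\rangle\cup[J_{\sigma\tau}]$. The system $\Sigma^+$ extends $\Sigma$ with the following clauses.

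1. If $\sigma=\mathrm{in}_e$ and $\tau=\mathrm{out}_{e'}$, add $p_e(u)\to\bar p_{e'}(u)$ whenever $\mathrm{pt}_e(u)\mathrel{R_{\sigma\tau}}\mathrm{pt}_{e'}(u)$.
2. For all other $\sigma,\tau$, add $\hat\sigma(t)\to\hat\tau(t')$ whenever $t\mathrel{R_{\sigma\tau}}t'$. Here the hat replaces $\mathrm{in}_e$ by $m_e$ and $\mathrm{out}_e$ by $\bar m_e$, and fixes states.

We call $\Sigma$ *saturated* if it already contains all these clauses.

The system $\Sigma^+$ is flat. Item 2 consists of two links, and Item 1 of two tests. If both ports in Item 1 are the same component, the condition is a lower bound on its height or is never satisfied, so it is a loose test.

**Theorem III.3 (Summary Soundness).** *Every canonical model of $\Sigma\cup\Pi$ satisfies $\Sigma^+$.*

*Proof.* Suppose that $t\mathrel{R_{\sigma\tau}}t'$ in $H$, and take an excursion witnessing this. For a cell $u$, let $h_u:Y\to H$ be the ray map sending $o,o'$ to the roots of $t,t'$, and each $r_i$ to $g_i(u)$. It turns the flat edges of the excursion into implications that hold in the model.

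If $\sigma=\mathrm{in}_e$ and $\mathrm{pt}_e(u)=t$, then $p_e(u)$ implies the image of the first inner configuration. If $\tau=\mathrm{out}_{e'}$ and $\mathrm{pt}_{e'}(u)=t'$, then the image of the last one implies $\bar p_{e'}(u)$. This proves Item 1.

In Item 2, at most one end constrains $u$. If $\sigma=\mathrm{in}_e$ and $m_e(t)$ holds, canonicity supplies a suitable cell. If $\tau=\mathrm{out}_e$ and $\sigma(t)$ holds, we obtain $\bar p_e(u)$ for every cell with port $t'$, and so $\bar m_e(t')$ by canonicity. If both ends are states, any cell will do. ∎

**Theorem III.4 (Witness Elimination).** *If $\Sigma$ is saturated and has a model over the single ray $\mathbb N$, then $\Sigma\cup\Pi$ has a model over $H$.*

*Proof.* Enumerate the cells as $u_1,u_2,\dots$ by non-decreasing term size. Let $H_k$ consist of the rays of $c$ and of all $g_i(u_j)$ with $j\le k$. Then $u_{k+1}\in H_k^2$. We build an increasing sequence of valuations, the $k$-th of which satisfies $\Sigma$ over $H_k$ and the instances of $\Pi$ at $u_1,\dots,u_k$. Their union is the required model. The case $k=0$ is the hypothesis.

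Put $u=u_{k+1}$ and apply Lemma II.1, with the atoms over $H_k$ as old variables. The clauses over new variables alone all come from $\Sigma$. They are satisfied by pulling back the model over $\mathbb N$ along $t\mapsto|t|$.

Now take a path from a true old literal to an old literal through new ones. Moves, swaps, and tests preserve the set of rays of a configuration. So the first edge either is flat and leaves a unary configuration $\sigma(t)$, or is a push from some $p_e(u)$. In the latter case, put $\sigma=\mathrm{in}_e$ and $t=\mathrm{pt}_e(u)$. Likewise, the last edge either is flat and enters a unary configuration $\tau(t')$, or is a converse push to some $\bar p_{e'}(u)$. In the latter case, put $\tau=\mathrm{out}_{e'}$ and $t'=\mathrm{pt}_{e'}(u)$.

Send each $g_i(u)$ to $r_i$, the root of $t$ to $o$, and all other roots of $H_k$ to $o'$. The path becomes an excursion, so $t\mathrel{R_{\sigma\tau}}t'$. The corresponding clause of Definition III.3 and the port rules hold over $H_k$. They imply that the last literal of the path is true, as Lemma II.1 requires. ∎

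## IV. Satisfiability

### A. Saturation

The decision procedure adds summaries until nothing changes, and then looks for a model over one ray.

**Algorithm 1 (Satisfiability Checker).**

1. Compute $\Sigma_0$ and $\Pi$, and set $\Sigma\gets\Sigma_0$.
2. Repeat $\Sigma\gets\Sigma^+$ until an iteration leaves all sets $D_{\sigma\tau}$ and $J_{\sigma\tau}$ unchanged.
3. Accept iff, in the implication graph of $\Sigma$ over $\mathbb N$, no configuration and its negation are reachable from each other.

Diagonal sets can form infinite increasing chains, so termination needs an argument.

**Lemma IV.1 (Termination).** *The loop in Step 2 terminates.*

*Proof.* The states, sources, and targets are fixed, and excursions are never lost. For binary states $p,q$, let $G_{pq}$ be the union of the upward closed sets of all loose tests from $p$ to $q$, contrapositives included. By Dickson's lemma, all $G_{pq}$ and $J_{\sigma\tau}$ eventually become constant.

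Consider an excursion $\sigma(o+a)\leadsto\tau(o+b)$. Suppose that one of its inner configurations has no point on the ray of $o$. Replacing $o$ by $o'$ from that configuration onwards shows that $(a,b)\in J_{\sigma\tau}$.

Otherwise, every inner configuration is binary, with one point on the ray of $o$ and the other on that of some $r_i$. Such an excursion uses neither links nor tight tests. The only other rules added by the loop are loose tests. Hence $D_{\sigma\tau}$ is the union of $J_{\sigma\tau}$ and a set determined by the $G_{pq}$, and it becomes constant too. ∎

**Theorem IV.1 (Decidability).** *Satisfiability of equality-free Krom sentences with prefix in $\forall\exists\forall\exists^*$ is decidable.*

*Proof.* By Theorem III.2, the summaries are computable and the checks in Steps 2 and 3 are Presburger sentences. The loop terminates, and its result $\Sigma$ is saturated. By Krom's criterion, the algorithm accepts iff $\Sigma$ has a model over $\mathbb N$.

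If it has one, $\varphi$ is satisfiable by Theorem III.4 (Witness Elimination) and Corollary III.1 (Normal Form). Conversely, if $\varphi$ is satisfiable, a canonical model of $\Sigma_0\cup\Pi$ satisfies $\Sigma$ by Theorem III.3 (Summary Soundness). So does its restriction to the ray of $c$. ∎

### B. Flat Reachability

It remains to prove Theorem III.2. Ordinary two-dimensional vector addition systems do not cover our tests. For instance, an excursion can enter at $(r_1,o+a)$, transfer some units to the first counter, and bring each back doubled. If it enters and leaves by different ports, it creates the test $a\le b\le 2a$.

Throughout this subsection, *bounded* means bounded by a number computable from the system. The first lemma is due to Finkel, Leroux, and Sutre [18]. We include a short proof.

**Lemma IV.2 (Half-Lines).** *Let $Q$ be finite, and let $W$ be a finite union of disjoint half-lines $w+\mathbb Nv$ with a common direction $v$. If a Presburger relation $R$ on $Q\times W$ is closed under adding $v$ to both ends, then $R^*$ is effectively Presburger.*

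*Proof.* The relation is a finite matrix of diagonal Presburger relations on $\mathbb N$. Diagonality is preserved by union, composition, and star. By Kleene's algorithm, it suffices to treat a single diagonal $R\subseteq\mathbb N^2$.

Start with $E=R\cup\mathrm{id}$. If $R$ has an increasing pair, fix one, $(a,a+d)$, and add to $E$ all pairs $(b,b+kd)$ with $b\ge a$ and $k\ge0$. If $R$ has a decreasing pair, fix one, $(a'+d',a')$, and add all pairs $(b+kd',b)$ with $b\ge a'$ and $k\ge0$. Then $E\subseteq R^*$.

Put $C=\max(a,a')$ and $P=dd'$, reading missing thresholds as $0$ and missing steps as $1$. If $b\mathrel{R^*}b'$, where $b,b'\ge C$ are congruent modulo $P$, then $b\mathrel Eb'$. A shortest $E$-path thus visits each number below $C$ at most once, and each residue class of the remaining numbers at most twice. So $R^*=E^{C+2P}$. ∎

The next lemma is a variant of the removal of zigzags in [17].

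**Lemma IV.3 (Straightening).** *In a finite graph with edges labelled in $\mathbb Z^2$, every closed walk at $q$ with sum $v$ can be replaced by a closed walk at $q$ with sum $v$ whose partial sums are at bounded distance from the segment $[0,v]$.*

*Proof.* Decompose the walk into a bounded closed walk $\pi$ at $q$, visiting the same vertices, and a multiset of simple cycles. Fix a non-zero integer dependency, with some positive coefficient, for each set of simple cycles whose sums are linearly dependent. Let $B$ bound all the coefficients.

While the cycles of multiplicity above $B$ have dependent sums, subtract their dependency from the multiplicities until one of them is at most $B$. This preserves the total and keeps multiplicities non-negative. In the end, at most two multiplicities exceed $B$, and we absorb the other cycles into $\pi$. If at most one cycle is left, we are done.

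Otherwise, $v=w+n_1p_1+n_2p_2$, where $w$ is the sum of $\pi$, the cycle sums $p_1,p_2$ are independent, and $n_1\ge n_2$. Choose bounded integers $r>0,\alpha_1,\alpha_2$ with $rw=\alpha_1p_1+\alpha_2p_2$, and put $M=1+\max|\alpha_i|$. For $m_1,m_2\ge M$, inserting $m_i-\alpha_i$ copies of the $i$-th cycle into $\pi^r$ gives a closed walk with sum $m_1p_1+m_2p_2$. Call it a *round*.

If $n_2<M$, absorb the second cycle as well. If not, put $k=\lfloor n_2/M\rfloor$ and follow $\pi$ by $k$ rounds, the $j$-th of which has
$$m_i=\lfloor jn_i/k\rfloor-\lfloor(j-1)n_i/k\rfloor.$$
The total is $v$, and the $j$-th round ends at bounded distance from $(j/k)v$. Since $m_2\le2M$, only one cycle is repeated unboundedly within a round. Each round therefore stays at bounded distance from the segment joining its ends. ∎

**Lemma IV.4 (Nested Cones).** *Consider a system with finite control $Q$ on the points $(d,h)\in\mathbb N\times\mathbb Z$. Suppose that each of its finitely many transitions is a translation with a guard*
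$$d\ge d_0\ \wedge\ h\ge\lambda d+\mu,$$
*where $\lambda\ge0$ and $\mu$ are rational, and $d_0\ge 0$ is large enough to keep $d$ non-negative. Then reachability is effectively Presburger.*

*Proof.* We argue by induction on the number of slopes, the case without transitions being trivial. It suffices to cover every run by a bounded number of steps from finitely many computable Presburger relations, each contained in reachability.

Let $\lambda$ be the largest slope. Call a point *central* if $d\ge C$ and $h-\lambda d\ge C$. We choose $C>0$ so large that all guards hold at every point within the distance given by Lemma IV.3 of this convex region.

A *shortcut* joins two central configurations with the same control state $q$ if their difference is the sum of a closed walk at $q$ in the control graph. Shortcuts are Presburger by Parikh's theorem, and are contained in reachability by Lemma IV.3. In a run, jump from the first central configuration to the last central one with the same state, and continue in this way. This leaves at most $|Q|$ shortcuts, boundedly many single steps, and at most $|Q|+1$ pieces without central points. We may assume that no piece repeats a configuration.

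The non-central points form the regions
$$A=\{d<C,\ h-\lambda d\ge C\},\qquad B=\{h-\lambda d<C\}.$$
A step between them has its end in $A$ inside a bounded set. So each piece changes region a bounded number of times, and we can treat the regions separately.

The region $A$ lies in $\{d<C,\ h\ge0\}$, a finite union of half-lines with direction $(0,1)$. Adding $(0,1)$ preserves all guards, so Lemma IV.2 covers the runs inside $A$.

Inside $B$, transitions of slope $\lambda$ start only from the strip $W=\{\mu_0\le h-\lambda d<C\}$, where $\mu_0$ is the least of their constants $\mu$. This strip is a finite union of half-lines with an integer direction $v=(r,\lambda r)$, $r>0$. Adding $v$ preserves all guards, since $\lambda$ is maximal. Let $R'$ be reachability by the transitions of smaller slope, which is Presburger by induction. Let $R$ be the relation on $Q\times W$ given by one transition of slope $\lambda$ followed by $R'$. Lemma IV.2 applies to $R$. A run inside $B$ is covered either by $R'$ alone, or by $R'$, $R^*$, one transition, and $R'$, in this order. ∎

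**Lemma IV.5 (Diagonal Guards).** *Consider a system with finite control on $\mathbb N^2$ whose finitely many transitions are moves guarded by diagonal Presburger sets. Then reachability is effectively Presburger.*

*Proof.* We may assume that each guard $T$ ensures that the move stays in $\mathbb N^2$, since this condition is diagonal. For $d\ge0$, we have $(h,h+d)\in T$ iff $h\ge t(d)$, for a Presburger function $t:\mathbb N\to\mathbb N\cup\{\infty\}$. Beyond a computable threshold $\Delta\ge2$, and on each residue class modulo a computable period, $t$ is either infinite or affine with non-negative slope. Choose the same threshold and period for all guards and their transposes.

On the side $\{(a,b):b-a\ge\Delta\}$, use the coordinates $(d,h)=(b-a-\Delta,a)$ and store the residue of $d$ in the control. Lemma IV.4 shows that reachability within this side is Presburger. The opposite side is symmetric.

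A run that changes side visits the strip $|a-b|<\Delta$, a finite union of half-lines with direction $(1,1)$. Consecutive visits to the strip are joined by one step, or by a step, a run within a side, and another step. This relation is Presburger and closed under adding $(1,1)$. Apply Lemma IV.2, and add the parts of the run before the first visit and after the last. ∎

*Proof of Theorem III.2.* Store states and roots in the control, together with a bit recording whether the counters are swapped. A tight test is available only if the two roots agree. Paths through binary configurations are then runs of a system as in Lemma IV.5.

Consecutive unary configurations on a path are joined by a link, or by a converse projection, a binary path, and a projection. These relations are Presburger. They are also diagonal, because adding $1$ to every height is a ray map that keeps each point on its ray. Apply Lemma IV.2, and add the binary parts at the two ends. ∎

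## V. Equality

We now admit equality and turn to the prefix $\forall x\forall y\exists z$.

Fix a deterministic two-counter machine that starts in state $q_0$ with empty counters and has an accepting and a rejecting halting state. For each other state $q$ and each outcome $\zeta$ of the two zero tests, it has one instruction $(q,\zeta,q',\delta,\varepsilon)$. This instruction enters $q'$ and adds $\delta,\varepsilon\in\{-1,0,1\}$ to the counters, never making them negative. Since such machines simulate Turing machines [21], the accepting and the rejecting ones are recursively inseparable.

### A. Counting Axioms

We first describe the machine by *axioms* $\forall x\forall y(\lambda\to\exists z\,\theta)$. The *premise* $\lambda$ is a relational atom, and $\theta$ is quantifier-free with $x=y$ as its only possible equality atom. The method for making numbers unique is Goldfarb's [8]. We arrange it so that each unordered pair needs at most two witnesses, at most one of which is a number.

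*Numbers* are the elements satisfying $\mathrm{Num}$, and $Z$ marks zero. Elements have registers. Read $P_i(u,c)$ as "register $i$ of $c$ has value $u$", $R_i(u,c)$ as "it has value $u-1$", and $Z_i(c)$ as "it has value $0$". Register $0$ of a positive number holds its predecessor. Below, $i\in\{0,1,2\}$ and $j\in\{1,2\}$.

1. $Z(x)\to\mathrm{Num}(x)$.
2. $\mathrm{Num}(x)\to(Z(x)\wedge Z(y)\to x=y)$.
3. $P_0(x,y)\to\mathrm{Num}(y)\wedge\neg Z(y)$.
4. $P_i(x,y)\to(Z(x)\leftrightarrow Z_i(y))$.
5. $R_j(x,y)\to\exists z\,(P_0(z,x)\wedge P_j(z,y))$.
6. $\mathrm{Num}(x)\to\exists z\,\big(\mathrm{Num}(y)\wedge\neg Z(x)\wedge\neg Z(y)\wedge x\ne y\to \mathrm{Df}(z)\wedge[(R_1(x,z)\wedge R_2(y,z))\vee(R_1(y,z)\wedge R_2(x,z))]\big)$.
7. $P_1(x,y)\to\neg(P_2(x,y)\wedge\mathrm{Df}(y))$.
8. $C_j^{0}(x,y)\to\exists z\,(P_j(z,x)\wedge P_j(z,y))$;
   $C_j^{1}(x,y)\to\exists z\,(R_j(z,x)\wedge P_j(z,y))$;
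   $C_j^{-1}(x,y)\to\exists z\,(P_j(z,x)\wedge R_j(z,y))$.
9. $N^{\delta,\varepsilon}(x,y)\to\exists z\,(C_1^\delta(x,y)\wedge C_2^\varepsilon(x,z)\wedge C_2^0(z,y))$.
10. $P_i(x,y)\to\exists z\,(\neg Z(x)\to O_i(y,z)\wedge Z_1(z)\wedge R_2(x,z))$.
11. $O_i(x,y)\to\exists z\,\big(R_1(z,y)\wedge(P_i(z,x)\to R_2(z,y))\wedge(\neg P_i(z,x)\to O_i'(x,y))\big)$.
12. $O_i'(x,y)\to\exists z\,(O_i(x,z)\wedge N^{1,0}(y,z))$.
13. $\mathrm{Num}(x)\to\exists z\,\big((x=y\to\Omega(z))\wedge(\Omega(y)\to M_{q_0}(y,z)\wedge Z_1(z)\wedge Z_2(z))\big)$.
14. $M_q(x,y)\to\exists z\,(\zeta(y)\to M_{q'}(x,z)\wedge N^{\delta,\varepsilon}(y,z))$ for each instruction, with $\zeta$ expressed by $Z_1,Z_2$.
15. $M_q(x,y)\to\neg M_q(x,y)$ for the rejecting state $q$.

Axioms 8 and 9 update registers. Axioms 10–12 check a register by counting up from zero until its value is found.

**Lemma V.1 (Rejection).** *If the machine rejects, no model of the axioms contains a number.*

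*Proof.* In a model, let $L_0$ be the extension of $Z$, and let $L_{k+1}=\{v:P_0(u,v)\text{ for some }u\in L_k\}$. Say that $c$ *stores $k$ in register $i$* if $P_i(u,c)$ for some $u\in L_k$, or if $k=0$ and $Z_i(c)$. By Axioms 3 and 4, $Z_i(c)$ then holds iff $k=0$. We prove the following statement for all $k$.

$(I_k)$ We have $|L_k|\le1$. If $c$ stores $k$ in register $i$ and $P_i(u,c)$, then $u\in L_k$.

Elements of $L_{k+1}$ store $k$ in register $0$. So, by Axioms 5 and 8, $(I_k)$ has these consequences for register $j$:

- (a) if $R_j(v,c)$, then $c$ stores $k$ iff $v\in L_{k+1}$;
- (b) if $C_j^0(c,d)$, then $c$ stores $k$ iff $d$ does;
- (c) if $C_j^1(c,d)$ and $c$ stores $k$, then $d$ stores $k+1$.

Axioms 1, 2, and 4 give $(I_0)$. Assume $(I_0),\dots,(I_n)$. If $L_{n+1}$ had two elements, Axioms 3 and 6 and fact (a) would give an element satisfying $\mathrm{Df}$ that stores $n$ in registers $1$ and $2$. By Axiom 5 and $(I_n)$, both $P_1$ and $P_2$ would relate the element of $L_n$ to it. This contradicts Axiom 7.

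Next, let $P_i(a,c)$ and $P_i(b,c)$ with $a\in L_{n+1}$. If $c$ also stores some $k\le n$ in register $i$, then $a=b$ by $(I_k)$. Assume it does not. By Axioms 3 and 4, $Z(b)$ fails. Axiom 10 gives $d_0$ with $O_i(c,d_0)$ and $R_2(b,d_0)$ that stores $0$ in register $1$.

Suppose that $O_i(c,d_k)$ holds and $d_k$ stores $k\le n$ in register $1$. By (a), the witness $v$ of Axiom 11 lies in $L_{k+1}$. If $k<n$, then $P_i(v,c)$ fails. Axiom 12 then gives $d_{k+1}$ with $O_i(c,d_{k+1})$ and $N^{1,0}(d_k,d_{k+1})$, which stores $k+1$ by Axiom 9 and (c). If $k=n$, then $v=a$. So $R_2(a,d_n)$ holds, and $d_n$ stores $n$ in register $2$. By Axiom 9 and (b), so does $d_0$. Now (a) gives $b\in L_{n+1}$, which proves $(I_{n+1})$.

Since all $(I_k)$ hold, Axiom 8 and (a) also show that $C_j^{-1}$ leads from an element storing $k+1$ to one storing $k$. If there is a number, two uses of Axiom 13 produce the initial configuration. Axioms 14 and 9 then follow the run of the machine until Axiom 15 is violated. ∎

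**Definition V.1 (Tidy Model).** A pair $(a,b)$ in a structure is *active* if it satisfies the premise of some axiom. A *tidy model* is a finite structure with a binary function $g$ such that:

1. $g(a,b)$ is a number iff $(a,b)$ is not active;
2. for each axiom with $\lambda(a,b)$, either $\theta(a,b,g(a,b))$ or $\theta(a,b,g(b,a))$ holds;
3. $(a,a)$ is active only if $a$ is a number, and $g(g(a,a),a)=a$ for every number $a$.

**Lemma V.2 (Acceptance).** *If the machine accepts, there is a tidy model.*

*Proof.* Take the numbers $0,\dots,n$, where $n$ exceeds all counter values of the run, and one element $\omega$ satisfying $\Omega$. Add the following distinct *records*, each with values in registers $1$ and $2$.

- For the run, add $c_0,\dots,c_t$ holding its counter values. Put $M_q(\omega,c_s)$ and $N^{\delta,\varepsilon}(c_s,c_{s+1})$ according to its states and instructions.
- For numbers $a>b\ge1$, add a record satisfying $\mathrm{Df}$ with values $(a-1,b-1)$.
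- For each number or record $c$, and each value $b\ge1$ of its registers, add $d_0,\dots,d_{b-1}$, where $d_k$ has values $(k,b-1)$. Put $N^{1,0}(d_k,d_{k+1})$. For each register $i$ of $c$ with value $b$, put $O_i(c,d_k)$, and also $O_i'(c,d_k)$ if $k<b-1$.
- Whenever $N^{\delta,\varepsilon}(c,d)$, add a *relay* $e$ with the values of $d$. Put $C_1^\delta(c,d)$, $C_2^\varepsilon(c,e)$, and $C_2^0(e,d)$.

Interpret $\mathrm{Num},Z,Z_i,P_i,R_j$ as intended. The construction is finite, because the records created for a value $b$, and their relays, have values below $b$.

The table defines $g$. Its last column lists the axioms that each witness serves.

| Pair | Value of $g$ | Axioms |
|---|---|---|
| $(b,c)$, with $b\ge1$ a value of $c$ | $d_0$ | 10 |
| $(a,b)$, numbers with $a>b\ge1$ | their $\mathrm{Df}$ record | 6 |
| $(a,\omega)$, with $a$ a number | $c_0$ | 13 |
| $(c,d_k)$, with $k<b-1$ | $d_{k+1}$ | 12 |
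| $(\omega,c_s)$, with $s<t$ | $c_{s+1}$ | 14 |
| $(c,d)$, with $N^{\delta,\varepsilon}(c,d)$ | the relay | 9 |
| any other active pair | $\omega$ | 13 |
| $(c,v)$, with $R_j(v,c)$ | $v-1$ | 5 |
| $(d_k,c)$ | $k+1$ | 11 |
| $(d,c)$, with $C_j^\delta(c,d)$ | the larger of their values in register $j$ | 8 |
| $(\omega,a)$, with $a$ a number | $a$ | |
| any other inactive pair | $0$ | |

The first seven rows list active pairs, and the others inactive ones. The rows are disjoint. In particular, if $d_k$ was created for a number $c$, then $c=b+1$, so neither $P_j(c,d_k)$ nor $R_j(c,d_k)$ holds. Axioms 1–4, 7, and 15 need no witness and hold by construction. Finally, no record or $\omega$ forms an active pair with itself, and for every number $a$ we have $g(a,a)=\omega$ and $g(\omega,a)=a$. ∎

### B. Forced Overlaps

Let $v,v'$ be among $x,y,z$, and let $F$ be a fresh ternary predicate. The atoms $F(x,y,v)$ and $F(x,y,v')$ overlap only within one cell, and only if $v=v'$ there. We write $[v=v']\,(\ell\vee\ell')$ for the two binary clauses
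$$\ell\vee F(x,y,v),\qquad \ell'\vee\neg F(x,y,v').$$
They imply the ternary clause $v\ne v'\vee\ell\vee\ell'$. Conversely, suppose that this clause holds in all cells under some Skolem function. Both binary clauses are then satisfied by making $F(a,b,c)$ true iff, in the cell $(a,b)$, the literal $\ell$ is false and $v$ has value $c$. We may therefore use such conditional clauses freely.

**Lemma V.3 (Krom Encoding).** *One can compute a Krom sentence $\Phi$ with prefix $\forall x\forall y\exists z$ such that every model of $\Phi$ satisfies the axioms and contains a number. If the axioms have a tidy model, then $\Phi$ has a finite model.*

*Proof.* For each atom $\alpha(x,y,z)$ of the axioms, take a fresh binary predicate $B_\alpha$. Let $\theta^B$ result from $\theta$ by replacing each $\alpha$ with $B_\alpha(x,y)$. Write the conjunction $\Theta$ of all formulas $\lambda\to\theta\vee\theta^B$ in disjunctive normal form, as $\kappa_1\vee\dots\vee\kappa_m$. The matrix of $\Phi$ consists of the following clauses, where all further predicates are fresh.

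- (K1) $B_\alpha(y,x)\leftrightarrow\alpha(y,x,z)$.
- (K2) $\lambda\to V_0(z)$ for each premise $\lambda$.
- (K3) $T_{0,l}(z)\to\ell$ for each $l$ and each literal $\ell$ of $\kappa_l$.
- (K4) $[x=y]\,(H_0(z,x)\vee H_1(z,x))$; $H_0(x,y)\to z=x$; $H_1(x,y)\to z=y$.
- (K5) $[x=y]\,(V_0(x)\to V_1(z))$; $\neg V_{m+1}(x)$.
- (K6) For $1\le k\le m$: $[x=y]\,(V_k(x)\to V_k'(z,x))$; $[z=x]\,(V_k'(x,y)\to V_{k+1}(x))$; $[z=y]\,(V_k'(x,y)\to T_{k,k}(y))$.
- (K7) For $1\le k\le l\le m$: $[x=y]\,(T_{k,l}(z)\to T_{k-1,l}(x))$.
- (K8) $[x=y]\,(\mathrm{Num}(x)\vee S(x,z))$; $S(x,y)\to\mathrm{Num}(z)$.

*From $\Phi$ to the axioms.* Take a model with Skolem function $g$. By (K8), it contains a number. Suppose $V_0(a_0)$, and put $a_{k+1}=g(a_k,a_k)$. By (K5), $V_1(a_1)$ holds. By (K4), $g(a_{k+1},a_k)$ is $a_{k+1}$ or $a_k$. So, by (K6), $V_k(a_k)$ implies $V_{k+1}(a_{k+1})$ or $T_{k,k}(a_k)$. Since $V_{m+1}$ is empty, some $T_{l,l}(a_l)$ holds, and (K7) gives $T_{0,l}(a_0)$.

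By (K2) and (K3), $\Theta(a,b,g(a,b))$ thus holds at every active pair. By (K1), $\theta^B(a,b)$ is equivalent to $\theta(a,b,g(b,a))$. Hence all axioms hold.

*From a tidy model to $\Phi$.* Keep the numbers, and replace every other element $e$ by copies $(e,l,k)$ with $1\le l\le m$ and $0\le k\le m+3$. Pull the relations back along the projection $\pi$ to the tidy model. Let $s$ increase $k$ by one, except that it sends $m+3$ to $m+1$. It has no cycle of length one or two. Define a Skolem function $g'$ as follows.

- If $(\pi a,\pi b)$ is active, then $g'(a,b)=(g(\pi a,\pi b),l,0)$, with $l$ chosen below.
- If $a$ is a copy, then $g'(a,a)=sa$. Moreover, $g'(sa,a)$ is $a$ if $a$ has the form $(e,l,l)$, and $sa$ otherwise. These pairs are inactive by tidiness.
- In all other cases, $g'(a,b)$ is the number $g(\pi a,\pi b)$.

Interpret $B_\alpha$ by (K1). At an active pair, $a=b$ iff $\pi a=\pi b$, since only numbers are active with themselves. Also, $g'(a,b)$ and $g'(b,a)$ project to $g(\pi a,\pi b)$ and $g(\pi b,\pi a)$. The truth values of the atoms of $\Theta$ at this pair therefore do not depend on any choice of $l$, and $\Theta$ holds by tidiness. Choose $l$ so that $\kappa_l$ is true.

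For $k\le l$, let $T_{k,l}$ consist of the copies $(e,l,k)$. Let $V_k$ be the union of these sets over $l\ge k$, and let $V_k'=\{(sa,a):a\in V_k\}$. Let $H_0$, $H_1$, and $S$ hold of $(a,b)$ iff $g'(a,b)$ is $a$, is $b$, or is a number, respectively.

The copies $(e,l,0)$ occur as witnesses only at active pairs, so (K2) and (K3) hold. Clause (K4) holds at copies by construction, and at numbers by Item 3 of Definition V.1. For (K5), $s$ maps $V_0$ into $V_1$, and $V_{m+1}$ is empty. For (K6), let $a=(e,l,k)\in V_k$. If $g'(sa,a)=sa$, then $k<l$ and $sa\in V_{k+1}$. Otherwise, $k=l$ and $a\in T_{k,k}$. For (K7), if $g'(a,a)=(e,l,k)$ with $1\le k\le m$, then $a=(e,l,k-1)$. Finally, (K8) holds because $g'(a,sa)$ is a number for every copy $a$. ∎

By Lemmas V.1–V.3, $\Phi$ is unsatisfiable if the machine rejects and finitely satisfiable if it accepts. This proves the following.

**Theorem V.1 (Undecidability).** *Among Krom sentences with equality and prefix $\forall\forall\exists$, the unsatisfiable and the finitely satisfiable ones are recursively inseparable. In particular, satisfiability is undecidable.*

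**Corollary V.1 (Prefix Classification).** *Satisfiability of Krom sentences with a given prefix $w$ is decidable:*

1. *without equality, iff $w$ belongs to $\exists^*\forall^*\exists^*$ or to $\forall\exists\forall\exists^*$;*
2. *with equality, iff $w$ belongs to $\exists^*\forall^*$ or to $\exists^*\forall\exists^*$, or is $\forall\exists\forall$.*

*Proof.* The positive cases of Item 1 are [4] and Theorem IV.1. Those of Item 2 are the Ramsey and Ackermann classes with equality [1], and the result of [7].

By adding vacuous quantifiers, undecidability passes to every prefix that contains an undecidable one as a subsequence. A prefix outside $\exists^*\forall^*\exists^*$ contains $\forall\exists\forall$. If it avoids $\forall\forall\exists\forall$ and $\forall\exists\forall\forall$ [6], it has exactly two universal quantifiers. If it also avoids $\exists\forall\exists\forall$ and $\forall\exists\exists\forall$ [5], it lies in $\forall\exists\forall\exists^*$. This proves Item 1. Every prefix listed in Item 1 but not in Item 2 contains $\forall\forall\exists$, so Theorem V.1 gives Item 2. ∎

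## VI. Discussion

We completed the prefix classification of the satisfiability problem for Krom sentences, with and without equality. Both new cases turn on a question also studied in [13], namely when two atoms must be evaluated on the same tuple. Without equality, conflicts and cycles tie each trailing witness to a single cell, which allows its effect to be summarized. With equality, a sentence can impose overlaps of its own, and one existential variable is enough to check arbitrary Boolean conditions on a pair.

Two questions are left for future work. The termination proof for Algorithm 1 uses Dickson's lemma and gives no useful bound, so the complexity of the class $\forall\exists\forall\exists^*$ remains to be determined. Also, the forced overlaps of Section V use ternary predicates, and we do not know whether Theorem V.1 holds when all predicates are at most binary.
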